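# A short proof of the Haglund–Paulin simplicity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Haglund and Paulin on normal subgroups of groups generated by fixators of walls. The only geometric input is the north–south dynamics of a hyperbolic isometry. No compatibility between the walls and the metric is needed, so the result applies directly to even polyhedral complexes and to Cayley graphs of hyperbolic Coxeter groups.

**Résumé.** On donne une preuve courte du théorème de simplicité de Haglund et Paulin, fondée sur la seule dynamique nord–sud. Elle s'applique directement aux complexes polyédraux pairs et aux graphes de Cayley des groupes de Coxeter hyperboliques.

## 1 Introduction

In [Ti], J. Tits derived the simplicity of many groups acting on trees from an independence property (P). F. Haglund and F. Paulin [HP] carried this criterion over to hyperbolic spaces with walls, and all their simplicity results rest on that extension, [HP, Théorème 6.1]. The aim of this note is to prove it by a shorter argument, with fewer hypotheses.

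A *graph with walls* is a connected graph together with a set of partitions of its vertex set into two parts, only finitely many of which separate any two given vertices. The other terms below are those of [HP], and are recalled in sections 2 and 3.

**Theorem 1.1** *Let $G$ be a group of automorphisms of a graph with walls $(\mathcal G,\mathcal M)$, with $\mathcal G$ Gromov hyperbolic. Suppose that $G$ is non-elementary, has limit set $\partial\mathcal G$, and has property (P). Let $G^+$ be the subgroup generated by the strict fixators of proper walls. Then a normal subgroup of $G^+$ either acts trivially on $\partial\mathcal G$ or equals $G^+$.*

Théorème 6.1 of [HP] is the special case in which $\mathcal G$ is the graph associated with a space with walls, and the half-spaces provide a basis of neighbourhoods of each boundary point (their axiom (H)). As there, $\mathcal G$ need not be locally finite, and $G$ need not be closed or act faithfully at infinity.

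Dropping these two requirements also shortens the principal application, [HP, Théorème 7.1].

**Theorem 1.2** *Let $P$ be a Gromov hyperbolic CAT(0) even polyhedral complex whose automorphism group is non-elementary, with limit set $\partial P$. Let $\mathrm{Aut}^+P$ be the subgroup generated by the strict fixators of proper walls. Then a normal subgroup of $\mathrm{Aut}^+P$ either acts trivially on $\partial P$ or equals $\mathrm{Aut}^+P$.*

The proof in [HP] builds a hyperbolic element in the normal subgroup by metric estimates, shows that this subgroup is non-elementary, invokes Gromov's density theorem for pairs of fixed points, and uses (H) to produce a chain of half-spaces. We replace these steps by one observation: the ability to move any small set off any other passes to normal subgroups, for purely topological reasons (Lemma 2.3). For Theorem 1.2 we then work on the 1-skeleton of $P$. The study of combinatorial geodesics, the verification of (H) and the reconstruction of $P$ from its walls (sections 4.3, 4.4 and 5.1 of [HP]) are no longer needed.

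Related theorems were proved by Caprace [Ca] for right-angled buildings, and by Lazarovich [La] for cube complexes using rank rigidity. The closest general criterion is that of Garrido and Reid [GR, Theorem 1.6], which extends work of Le Boudec [LB, section 4]. It goes through double commutators and the monolith, and its simplicity statement assumes that the subgroup playing the role of $G^+$ already compresses. Rybak [Ry] applies it to groups acting faithfully on a hyperbolic limit set. Our argument needs none of these intermediate results.

Its ingredients do have precedents. Definition 2.1 is a form of Glasner's extreme proximality [Gl]. Normal subgroups of extremely proximal groups are considered in [LB, Lemma 4.2], and the step in Lemma 2.3 of displacing one set before joining it to another also occurs in the proof of [GR, Theorem 1.6]. Lemma 5.1 is analogous to the double skewering lemma of Caprace and Sageev [CS]. The final commutator is Anderson's infinite product trick [An], used in [Ti], [HP] and, in the present one-sided form, [GR].

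The proof of Theorem 1.1 occupies sections 2.2 and 5. Section 4 serves only for the applications, which are in section 6.

## 2 Background on hyperbolic metric spaces

### 2.1 Definitions

Let $Y$ be a geodesic Gromov hyperbolic space, not necessarily proper. Its isometries act by homeomorphisms on the Hausdorff space $\overline Y=Y\cup\partial Y$. We use one standard fact ([Gr, 8.1.G], [DSU, Theorem 6.1.10]).

> **North–south dynamics.** A hyperbolic isometry $a$ has two fixed points $a^-,a^+$ in $\partial Y$, whose roles are exchanged for $a^{-1}$. If $S\subset\overline Y$ is closed and $a^-\notin S$, then each neighbourhood of $a^+$ contains $a^nS$ for all large $n$.

The *limit set* of a group of isometries is the closure in $\partial Y$ of the set of fixed points of its hyperbolic elements. The group is *non-elementary* if its limit set has at least three points, none of which is fixed by the whole group.

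### 2.2 Compressing groups of isometries

**Definition 2.1** A subset of $\overline Y$ is *small* if it is closed and does not contain $\partial Y$. A group $K$ of isometries is *compressing* if, for all small sets $S$ and $T$, there is $k\in K$ with $kS\cap T=\emptyset$.

**Lemma 2.2** *A non-elementary group $G$ with limit set $\partial Y$ is compressing.*

*Proof.* Let $S,T$ be small. By the definition of the limit set, there are hyperbolic elements $a,b\in G$ with $a^-\notin S$ and $b^-\notin T$. Since $G$ does not fix $a^+$, there is $c\in G$ with $ca^+\ne b^+$. For large $n$, the sets $ca^nS$ and $b^nT$ lie in disjoint neighbourhoods of these two points. Take $k=b^{-n}ca^n$. ∎

**Lemma 2.3** *Let $N$ be a normal subgroup of a compressing group $K$. If $N$ acts non-trivially on $\partial Y$, then $N$ is compressing.*

*Proof.* Let $n\in N$ move a boundary point, and let $U\subset\overline Y$ be an open neighbourhood of that point with $nU\cap U=\emptyset$. The complement of $U$ is small, so any small set $S$ satisfies $kS\subset U$ for some $k\in K$. Then $k^{-1}nkS\cap S=\emptyset$. Thus

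$$(*)\qquad\text{every small set is disjoint from one of its $N$-translates.}$$

Now let $S,T$ be small, and pick $\xi\in\partial Y\setminus T$. By $(*)$, $S$ has two disjoint $N$-translates. One of them, say $S'$, misses $\xi$, so $S'\cup T$ is small. By $(*)$ again, some element of $N$ moves $S'\cup T$ off itself. In particular it moves $S'$ off $T$. ∎

## 3 Graphs with walls and Tits' property (P)

Let $\mathcal G$ be a connected simplicial graph with vertex set $X$. For $A\subset X$, write $A^*=X\setminus A$. A *wall* is a partition $\{A,A^*\}$, and its two parts are *half-spaces*. Let $\mathcal M$ be a set of walls, only finitely many of which separate any two given vertices. From now on, all walls belong to $\mathcal M$. An *automorphism* of $(\mathcal G,\mathcal M)$ is a permutation of $X$ preserving the edges and the walls.

An edge is *transverse* to a wall if it has one end in each half-space. An automorphism $g$ *strictly fixes* the wall if it fixes both ends of every transverse edge. In that case $g$ preserves both half-spaces. Indeed, if neither is empty, each vertex is joined to a fixed vertex by a path without transverse edges, and $g$ sends this path to another such path.

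A *chain* is a strictly decreasing sequence $(D_i)_{i\in\mathbb Z}$ of half-spaces. Its *pieces* are the sets $D_i\setminus D_{i+1}$. They partition $X$, because a vertex lying in all or in none of the $D_i$ would be separated from a vertex of $D_0\setminus D_1$ by infinitely many walls. The *pieces* of a single wall are its two half-spaces.

Let $G$ be a group of automorphisms and let $\mathcal C$ be a wall or a chain. The *strict fixator* $G_{\mathcal C}$ consists of the elements of $G$ that strictly fix every wall of $\mathcal C$. It preserves each piece. The following restates [HP, Définition 3.3].

**Definition 3.1** The group $G$ has *property (P)* if, for every wall or chain $\mathcal C$, it contains every permutation of $X$ that agrees on each piece with some element of $G_{\mathcal C}$, the element depending on the piece.

Such a permutation automatically lies in $G_{\mathcal C}$.

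When $\mathcal G$ is hyperbolic, a wall $\{A,A^*\}$ is *proper* if the closures $\overline A$ and $\overline{A^*}$ in $\mathcal G\cup\partial\mathcal G$ are both small. Neither half-space is then empty. The subgroup $G^+$ generated by the strict fixators of proper walls is normal in $G$.

## 4 Even polyhedral complexes

### 4.1 Even polyhedra

A compact convex polyhedron $C$ in a Euclidean or real hyperbolic space is *even* if, for each edge $e$, the reflection $\sigma_{e,C}$ swapping the ends of $e$ preserves $C$ and moves all its vertices. We call its fixed set in $C$ the *mirror* of $e$ in $C$.

Suppose that a mirror $m$ meets a face $F$. Since it avoids the vertices, it cuts some edge $e'$ of $F$, which the reflection must reverse. So $m$ is the mirror of $e'$ in $C$, and $m\cap F$ is the mirror of $e'$ in $F$. In particular, the vertices of the polyhedron $m$ are the midpoints of the edges whose mirror is $m$, and the edges of $m$ join midpoints of opposite sides of 2-faces. All mirrors of $C$ share an interior point, since the finite symmetry group of $C$ fixes one.

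### 4.2 Walls and automorphisms

Let $P$ be a CAT(0) polyhedral complex that is *even*: its cells are even and have finitely many isometry types. Let $\mathcal G$ be its 1-skeleton and $X$ its vertex set. We use two facts from [BH, Chapters I.7 and II.1].

- A connected polyhedral complex with finitely many types of cells is geodesic, and is quasi-isometric to its 1-skeleton.
- In a CAT(0) space, geodesics are unique and local geodesics are geodesics.

In particular the closed cells of $P$ are embedded and convex, and so are determined by their vertices. As in [HP], cellular automorphisms that permute the cells in the same way are identified. Thus $\mathrm{Aut}\,P$ is the group of permutations of $X$ preserving the family of vertex sets of cells. It acts by isometries on $\mathcal G$.

*Parallelism* is the equivalence relation on edges generated by having the same mirror in some cell. The 1-skeleton of a mirror is connected, so parallelism is also generated by being opposite sides of a 2-cell. It is therefore preserved by $\mathrm{Aut}\,P$. The *wall of $P$* defined by a parallelism class $E$ is the union $M$ of all mirrors of edges of $E$.

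The next lemma only translates the language of Theorem 1.2 into that of section 3. Part (a) is due to Sageev [Sa] for cube complexes and to [HP, Lemme 4.4] in general; its proof begins with a condensed form of their argument.

**Lemma 4.1** *(a) The set $P\setminus M$ has two components, and $E$ is the set of edges with one end in each.*

*(b) For $g\in\mathrm{Aut}\,P$, the following are equivalent:*

1. *$g$ fixes $M$ pointwise and preserves both components;*
2. *$g$ fixes the ends of all edges of $E$;*
3. *$g$ is trivial on every cell meeting $M$.*

*Proof.* (a) Take the disjoint union of the mirrors of edges of $E$. Whenever such a mirror $m\subset C$ meets a face $F$ of $C$, identify the mirror $m\cap F$ of $F$ with the corresponding face of $m$. This gives a connected polyhedral complex $\widehat M$ and a map $\pi\colon\widehat M\to P$.

Let $x\in\widehat M$ be interior to the mirror of an edge $e$ in a cell $F$. The cells of $\widehat M$ containing $x$ are the mirrors of $e$ in the cells $C\supset F$. The reflections $\sigma_{e,C}$ fit together into an isometry of a small ball around $\pi(x)$. Its fixed set is convex, by uniqueness of geodesics, and $\pi$ identifies a neighbourhood of $x$ with this fixed set, preserving lengths. So $\pi$ sends geodesics to local geodesics, hence to geodesics, and is injective. Since the mirrors of a cell share an interior point, each cell meets $M$ in at most one mirror.

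Every 2-cell has an even number of sides in $E$, and $P$ is simply connected. We can therefore colour $X$ in two colours so that the colour changes exactly along the edges of $E$. A cell either misses $M$ and has vertices of one colour, or is cut by $M$ into two convex halves, one for each colour. So the colouring extends to a locally constant function on $P\setminus M$.

Every point of $P\setminus M$ is joined within $P\setminus M$ to an end of an edge of $E$. If two edges of $E$ lie in one cell, their ends of a given colour lie in the same convex half. As $E$ is a single parallelism class, each colour defines a connected set.

(b) The implications $3\Rightarrow1\Rightarrow2$ are clear. Assume 2, and let $C$ be a cell containing an edge $e\in E$. The convex cell $gC$ contains the edges of $E$ lying in $C$, hence their mirror, hence an interior point of $C$. So $gC=C$. The same holds for every face of $C$ containing $e$, and $g$ fixes the ends of $e$. Thus $g$ preserves a complete flag of faces of $C$, and so is trivial on $C$. ∎

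By (a), the walls of $P$ make $\mathcal G$ a graph with walls, each edge being transverse to exactly one wall. By (b), strict fixation in the sense of [HP] (condition 1) agrees with that of section 3 (condition 2). When $P$ is hyperbolic, a wall of $P$ is called *proper* if neither component of its complement accumulates on all of $\partial P=\partial\mathcal G$. This also agrees with section 3, since each component lies at finite Hausdorff distance from its vertex set.

**Lemma 4.2** *The group $G=\mathrm{Aut}\,P$ has property (P).*

*Proof.* Let $f$ be a permutation as in Definition 3.1. A cell whose vertices do not all lie in one piece has an edge transverse to a wall of $\mathcal C$. By Lemma 4.1(b), its vertices are fixed by $G_{\mathcal C}$, hence by $f$. So $f$ agrees with an automorphism on the vertices of each cell. The same is true of $f^{-1}$, and therefore $f\in\mathrm{Aut}\,P$. ∎

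## 5 Simplicity of automorphism groups of graphs with walls

Let $G$ and $(\mathcal G,\mathcal M)$ be as in Theorem 1.1.

**Lemma 5.1** *Let $H\le G$ be compressing and let $\{A,A^*\}$ be a proper wall. There are $h\in H$ and a proper wall $\{D,D^*\}$ such that $hD\subset D$ and $A\subset D\setminus hD$.*

*Proof.* As $\partial\mathcal G$ has at least three points, a pair of boundary points is small and can be moved off $\overline A$. So there are distinct boundary points $\xi,\eta\notin\overline A$. The set $\overline A\cup\{\xi\}$ misses $\eta$, so it is small. Choose $u\in H$ with $u\overline A$ disjoint from it, and put $D=uA^*$. Then $A\subset D$, and the wall $\{D,D^*\}$ is proper.

The set $\overline A\cup u\overline A$ misses $\xi$, so it is small. Choose $h\in H$ with $h\overline D$ disjoint from it. Then $hD\subset D\setminus A$. ∎

**Proof of Theorem 1.1.** Let $H$ be a normal subgroup of $G^+$ acting non-trivially on $\partial\mathcal G$. By Lemma 2.2, $G$ is compressing. By Lemma 2.3, so is $G^+$, and then so is $H$.

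By (P), an element strictly fixing a wall is the product of two such elements, each trivial on one of the half-spaces. So let $g\in G$ strictly fix a proper wall $\{A,A^*\}$ and be trivial on $A^*$. It suffices to show that $g\in H$.

Take $h$ and $D$ from Lemma 5.1. Since $A\neq\emptyset$, the sequence $\mathcal C=(h^iD)_{i\in\mathbb Z}$ is a chain, with pieces $X_i=h^i(D\setminus hD)$. The element $g$ fixes both ends of every edge not contained in $A$, and $A\subset X_0$. Hence $g_i=h^igh^{-i}$ fixes both ends of every edge not contained in $X_i$. An edge transverse to a wall of $\mathcal C$ is contained in no piece, so $g_i\in G_{\mathcal C}$.

By (P), there is $f\in G_{\mathcal C}\subset G^+$ with

$$f=g_i\ \text{ on } X_i\quad(i\ge0),\qquad\qquad f=\mathrm{id}\ \text{ on } X_i\quad(i<0).$$

The conjugate $hfh^{-1}$ equals $g_i$ on $X_i$ for $i\ge1$, and is the identity elsewhere. Therefore $f=g\cdot hfh^{-1}$, that is,

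$$g=(fhf^{-1})\,h^{-1}\in H.\qquad ∎$$

**Remark 5.2** If $G^+$ is non-trivial, it is uncountable. Indeed, run the construction above with $g\neq1$ and with $G$ in place of $H$. For each subset $I\subset\mathbb Z$, property (P) gives an element of $G^+$ equal to $g_i$ on $X_i$ for $i\in I$ and trivial elsewhere. These elements are distinct.

## 6 Applications

**Proof of Theorem 1.2.** By Lemmas 4.1 and 4.2, Theorem 1.1 applies to $\mathrm{Aut}\,P$ acting on the 1-skeleton of $P$. ∎

The next statement is the form given in [HP, Théorème 1.4]. Its last assertion is deduced there from a lemma on isometries, and we make that hypothesis explicit.

**Corollary 6.1** *Let $P$ be a locally finite CAT(0) even polyhedral complex with a discrete cocompact hyperbolic group of automorphisms $\Gamma$, and let $G^+=\mathrm{Aut}^+P$.*

1. *Every proper normal subgroup of $G^+$ is relatively compact in $\mathrm{Aut}\,P$.*
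2. *Suppose that $P$ is CAT(−1) and is a union of geodesic lines, and that $G^+\ne1$. Then $G^+$ is uncountable, and if it acts by isometries of $P$ it is simple.*

*Proof.* Suppose first that $\partial P$ has at least three points. Then $\Gamma$, and with it $\mathrm{Aut}\,P$, is non-elementary with limit set $\partial P$. So Theorem 1.2 and Remark 5.2 apply.

Let $K$ be the kernel of the action on $\partial P$. Its elements move a quasi-centre of a fixed ideal triangle of $\mathcal G$ by a uniformly bounded amount. So $K$ has finite orbits on $X$ and is relatively compact, which proves 1. If $P$ is CAT(−1), a line is determined by its ends, so an isometry in $K$ translates every line along itself. Having bounded orbits, it fixes every line pointwise. This proves 2.

Suppose now that $\partial P$ has at most two points. The hypotheses of 2 cannot hold, since $P$ would be a line and $G^+$ trivial. For 1, we may assume that there is a proper wall $M$. Then $\partial P=\{\xi,\eta\}$, each half-space of a proper wall accumulates at exactly one of these points, and $M$ is compact.

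Let $A\subset X$ be the half-space of $M$ accumulating at $\xi$. Another choice of $M$ changes $A$ by a finite set. So $k\mapsto|kA\setminus A|-|A\setminus kA|$ is a homomorphism on the stabiliser of $\xi$, independent of $M$, and it vanishes on the generators of $G^+$. Hence, for $k\in G^+$, neither of $A$ and $kA$ strictly contains the other, which forces the connected walls $M$ and $kM$ to meet. Thus $G^+$ has bounded orbits and is itself relatively compact. ∎

We also recover the simplicity assertion of [HP, Corollaire 7.3], without the Davis–Moussong complex.

**Corollary 6.2** *Let $(W,S)$ be a Coxeter system with $W$ hyperbolic, and let $G$ be the automorphism group of its Cayley graph, equipped with the usual walls. Then the quotient of $G^+$ by the kernel of its action on $\partial W$ is simple or trivial.*

*Proof.* The half-spaces are the sets $\{x: d(x,v)<d(x,w)\}$ with $v,w$ adjacent, and each edge is transverse to exactly one wall [Ro, Chapter 2]. So $G$ preserves the walls. A permutation as in Definition 3.1 agrees with an automorphism on the ends of each edge, as does its inverse. So $G$ has (P).

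If $W$ is non-elementary, apply Theorem 1.1. Otherwise $\partial W$ has at most two points, and strict fixators of proper walls fix them. ∎

The questions of when $G^+$ is non-trivial for a Coxeter system, and of its index for hyperbolic buildings, are separate from the simplicity theorem. They are treated in [HP, sections 5.2–5.5], and we have not revisited them.

## References

[An] R. D. Anderson, *The algebraic simplicity of certain groups of homeomorphisms*, Amer. J. Math. 80 (1958) 955–963.

[BH] M. R. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Grundlehren 319, Springer (1999).

[Ca] P.-E. Caprace, *Automorphism groups of right-angled buildings: simplicity and local splittings*, Fund. Math. 224 (2014) 17–51.

[CS] P.-E. Caprace, M. Sageev, *Rank rigidity for CAT(0) cube complexes*, Geom. Funct. Anal. 21 (2011) 851–891.

[DSU] T. Das, D. Simmons, M. Urbański, *Geometry and dynamics in Gromov hyperbolic metric spaces*, Math. Surveys Monogr. 218, Amer. Math. Soc. (2017).

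[GR] A. Garrido, C. D. Reid, *Compressible subgroups and simplicity*, arXiv:2412.18891.

[Gl] S. Glasner, *Topological dynamics and group theory*, Trans. Amer. Math. Soc. 187 (1974) 327–334.

[Gr] M. Gromov, *Hyperbolic groups*, in: Essays in group theory, MSRI Publ. 8, Springer (1987) 75–263.

[HP] F. Haglund, F. Paulin, *Simplicité de groupes d'automorphismes d'espaces à courbure négative*, Geom. Topol. Monogr. 1 (1998) 181–248.

[La] N. Lazarovich, *On regular CAT(0) cube complexes and the simplicity of automorphism groups of rank-one CAT(0) cube complexes*, arXiv:1411.0178.

[LB] A. Le Boudec, *Amenable uniformly recurrent subgroups and lattice embeddings*, arXiv:1802.04736.

[Ro] M. Ronan, *Lectures on buildings*, Perspectives in Math. 7, Academic Press (1989).

[Ry] E. Rybak, *Boundary dynamics, triple transitivity, and mixed identities in weakly hyperbolic groups*, arXiv:2605.14159.

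[Sa] M. Sageev, *Ends of group pairs and non-positively curved cube complexes*, Proc. London Math. Soc. 71 (1995) 585–617.

[Ti] J. Tits, *Sur le groupe des automorphismes d'un arbre*, in: Essays on topology and related topics, Springer (1970) 188–211.
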